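\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[letterpaper,margin=2.8cm]{geometry}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\textit{#1}}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\st}{\mathfrak{st}}
\newcommand{\mk}{\mathsf{m}}
\newcommand{\Sym}{\mathsf{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Cores and the chromatic symmetric function]{Cores, the chromatic symmetric function,\\ and trees of diameter at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aliste-Prieto, de Mier, Orellana and Zamora showed that the chromatic symmetric function of a graph is a specialization of the marked graph polynomial of its core, and deduced that it determines every proper tree of diameter at most $5$. We give short, self-contained proofs of both results. The first follows from inclusion-exclusion and the binomial theorem. The second follows from a substitution that produces a product over the vertices of the core, together with unique factorization. Properness is never used, so the argument also proves the extension to all trees of diameter at most $5$ due to Gonzalez, Orellana and Tomba.
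\end{abstract}
\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} of a graph $G$, defined by Stanley \cite{stanley} in 1995, is
\[
X_G=\sum_{\kappa}\ \prod_{v\in V(G)}x_{\kappa(v)},
\]
where $\kappa$ ranges over the maps from $V(G)$ to the positive integers that give adjacent vertices different values. Stanley asked whether a tree $T$ is determined up to isomorphism by $X_T$. The answer is known to be positive for spiders \cite{MMW} and caterpillars \cite{LS}, among other families. Much recent work concerns \emph{proper} trees, in which every vertex is a leaf or has a leaf as a neighbor \cite{awan,zeng}, and Orellana and Tomba \cite{OT} have reduced the whole question to this class.

In \cite{ADOZ}, Aliste-Prieto, de Mier, Orellana and Zamora refined the $W$-polynomial of Noble and Welsh \cite{NW} to the $M$-polynomial of a marked graph. Their main result obtains the star-basis expansion of $X_G$ from the $M$-polynomial of the core of $G$, by way of a specialization called the $D$-polynomial. The proof uses a deletion-near-contraction relation, the invariance of $D$ under leaf absorption, and an induction on internal edges. Their main application is that proper trees of diameter at most $5$ can be reconstructed from $X_T$. For this they recover certain coefficients of $M$ from $D$ and solve systems of equations, with separate cases for the possible coincidences among vertex weights.

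Gonzalez, Orellana and Tomba \cite{GOT} later removed the hypothesis of properness, and shortened one step of their proof in \cite{GOTfpsac}. They identify the lexicographically smallest partition in the star expansion, read adjacencies from further coefficients, and treat diameter $5$ in two cases, according to whether the two central weights agree.

Here we reprove all three results, using no previous theorem about $X_G$. The specialization theorem (Theorem~\ref{thm:D}) comes from coloring the core first and the leaves afterwards. A single substitution in the resulting formula gives a product with one factor for each vertex of the core, and this factor displays the degree of the vertex and its number of leaves (Proposition~\ref{prop:profile}). These data determine a tree of diameter at most $4$. For diameter $5$ they determine the contraction term of the central edge. What remains of $X_T$ is the deletion term, and its two irreducible factors give the two halves of the tree (Theorem~\ref{thm:five}). Thus we need no near-contraction, no analysis of individual star coefficients, and no systems of equations.

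Several ingredients have appeared before. The inclusion-exclusion is the one Stanley used for the power sum expansion \cite[Theorem 2.5]{stanley}, and deletion-contraction with vertex weights comes from \cite{NW,CS}. The statement of Proposition~\ref{prop:profile} is due to Liu and Tang \cite{LT}, who extract it from the generalized degree polynomial; that $X_T$ determines this polynomial was proved in \cite{AMWZ}. Lemma~\ref{lem:product} is a weighted analogue of their evaluation $\mathbf{G}_T(x,y,y^2)=\prod_v(1+xy^{\deg v})$ in \cite{LT}. The irreducibility of $X_T$ is a case of \cite[Corollary 2.4]{tsujie}, see also \cite{CvW}. Cutting a tree of diameter $5$ at its central edge is already part of the approach in \cite{GOT,GOTfpsac}. Our contribution consists of the direct proofs of Theorem~\ref{thm:D} and Proposition~\ref{prop:profile}, and of the observation that this proposition and irreducibility suffice for the reconstruction.

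Section~\ref{sec:prelim} contains the definitions and the elementary facts that we use. Section~\ref{sec:D} proves the specialization theorem, Section~\ref{sec:product} the product formula, and Section~\ref{sec:rec} the reconstruction theorem.

\section{Preliminaries: cores, symmetric functions and marked graphs}\label{sec:prelim}

\subsection{Graphs and their cores}
We write $\PP$ and $\NN$ for the positive and the non-negative integers. Graphs are finite, and they are simple except in Section~\ref{sec:marked}. A \defn{leaf} is a vertex of degree $1$. A \defn{star} is a tree with at most one vertex of degree greater than $1$. A \defn{$2$-star} is a tree with exactly two such vertices; these are adjacent and are called its \defn{centers}. Equivalently, stars are the trees of diameter at most $2$ and $2$-stars are the trees of diameter $3$.

Let $K$ be a graph. For $A\subseteq E(K)$, let $\pi(A)$ be the partition of $V(K)$ into the vertex sets of the components of $(V(K),A)$, and put $\rho(A)=\sum_{C\in\pi(A)}(|C|-1)$. If $K$ is a forest, then $\rho(A)=|A|$. Given $\ell:V(K)\to\NN$, we write $\ell(C)=\sum_{v\in C}\ell(v)$, and we let $K^\ell$ be the graph obtained by attaching $\ell(v)$ new leaves to each vertex $v$.

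The \defn{core} $K$ of a graph $G$ is obtained by deleting the leaves of $G$, except that we keep one endpoint of each component that is a single edge. Then $G=K^\ell$, where $\ell(v)$ counts the deleted neighbors of $v$. Note that
\begin{equation}\label{eq:leaf}
\ell(v)\geq 1\quad\text{for every leaf $v$ of the core,}
\end{equation}
since otherwise $v$ would have been deleted.

\subsection{The chromatic symmetric function}
The power sums $p_k=\sum_i x_i^k$, $k\in\PP$, are algebraically independent, and $\Sym=\QQ[p_1,p_2,\ldots]$ is the ring of symmetric functions. Clearly $X_{G\sqcup H}=X_GX_H$.

\begin{lemma}\label{lem:IE}
For every graph $K$ and every $\ell:V(K)\to\NN$,
\begin{equation}\label{eq:IE}
X_{K^\ell}=\sum_{A\subseteq E(K)}(-1)^{|A|}\prod_{C\in\pi(A)}\ \sum_{i\in\PP} x_i^{|C|}(p_1-x_i)^{\ell(C)}.
\end{equation}
\end{lemma}
\begin{proof}
If $v$ has color $i$, then each new leaf at $v$ can take any other color. Hence $X_{K^\ell}$ is the sum of $\prod_v x_{\kappa(v)}(p_1-x_{\kappa(v)})^{\ell(v)}$ over the proper colorings $\kappa$ of $K$. For any map $\kappa:V(K)\to\PP$, the sum of $(-1)^{|A|}$ over all sets $A$ of monochromatic edges is $1$ if $\kappa$ is proper and $0$ otherwise. Insert this factor and exchange the sums. For fixed $A$, the maps $\kappa$ that occur are those that are constant on each block of $\pi(A)$.
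\end{proof}

For $\ell=0$ this is Stanley's expansion $X_G=\sum_{A\subseteq E(G)}(-1)^{|A|}\prod_{C\in\pi(A)}p_{|C|}$. In particular, a tree $T$ with $n$ vertices satisfies
\begin{equation}\label{eq:linear}
X_T=(-1)^{n-1}p_n+(\text{a polynomial in }p_1,\ldots,p_{n-1}).
\end{equation}
Let $\st_n$ be the chromatic symmetric function of the star with $n$ vertices. We record three standard consequences.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] The functions $\st_1,\st_2,\ldots$ are algebraically independent generators of $\Sym$.
\item[(b)] If $T_1,T_2,T_1',T_2'$ are trees and $X_{T_1}X_{T_2}=X_{T_1'}X_{T_2'}$, then $\{X_{T_1},X_{T_2}\}=\{X_{T_1'},X_{T_2'}\}$ as multisets.
\item[(c)] If $T$ is a tree and $G$ is a graph with $X_G=X_T$, then $G$ is a tree.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:linear}, the passage from the $p_n$ to the $\st_n$ is triangular, which gives (a). Also, $X_T$ has degree one in $p_n$ with constant leading coefficient, so it is irreducible. Unique factorization gives (b) up to scalars, and the scalars equal $1$ because the coefficient of $p_1^n$ in $X_T$ is $1$. In (c), the graph $G$ has $n$ vertices by homogeneity, it is connected because $p_n$ occurs in $X_G$, and for $n\geq2$ it has $n-1$ edges because the coefficient of $p_2p_1^{n-2}$ is $-|E(G)|$.
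\end{proof}

\subsection{Marked graphs and their polynomials}\label{sec:marked}
The following definitions are those of \cite{ADOZ}. A \defn{mark} is a pair of integers $(w,d)$ with $w>d\geq0$, and marks are added by the rule $(w,d)\dotplus(w',d')=(w+w',d+d'+1)$. A \defn{marked graph} $(K,\mk)$ is a graph, possibly with loops and parallel edges, with a mark $\mk(v)$ at each vertex. Contracting a non-loop edge adds the marks of its endpoints. The \defn{$M$-polynomial}, in variables $y$ and $z_{w,d}$, equals $\prod_v z_{\mk(v)}$ if $K$ has no edges, and it satisfies $M_K=yM_{K\setminus e}$ for a loop $e$ and $M_K=M_{K\setminus e}+M_{K/e}$ for any other edge. Writing $\mk(C)$ for the $\dotplus$-sum of the marks in $C$, we have
\begin{equation}\label{eq:M}
M_{(K,\mk)}=\sum_{A\subseteq E(K)}(y-1)^{|A|-\rho(A)}\prod_{C\in\pi(A)}z_{\mk(C)}.
\end{equation}
Indeed, this sum obeys the defining rules, as one sees by splitting it according to whether $e\in A$. Adding a loop to $A$ multiplies its term by $y-1$, while contracting a non-loop edge of $A$ preserves both $|A|-\rho(A)$ and the marks $\mk(C)$.

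The \defn{$D$-polynomial} $D_{(K,\mk)}$ is obtained from $M_{(K,\mk)}$ by the substitution
\[
z_{w,d}\longmapsto\sum_{j=0}^d(-1)^j\binom{d}{j}z_{w-j,0}\,z_{1,0}^j.
\]

\section{The $D$-polynomial and the star expansion}\label{sec:D}

We can now prove the main result of \cite{ADOZ}.

\begin{theorem}\label{thm:D}
Let $G=K^\ell$ be a simple graph with core $K$, and let $\mk(v)=(1+\ell(v),0)$. Then
\[
X_G=D_{(K,\mk)}(z_{w,0}=\st_w,\ y=0).
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:IE} for a one-vertex graph gives $\st_w=\sum_i x_i(p_1-x_i)^{w-1}$, and in particular $\st_1=p_1$. Since $(p_1-x_i)-p_1=-x_i$, the binomial theorem yields
\[
\sum_{j=0}^d(-1)^j\binom{d}{j}\st_{w-j}\,\st_1^j=(-1)^d\sum_i x_i^{d+1}(p_1-x_i)^{w-d-1}.
\]
A block $C$ has mark $\mk(C)=(|C|+\ell(C),|C|-1)$. The two substitutions therefore send $z_{\mk(C)}$ to $(-1)^{|C|-1}\sum_i x_i^{|C|}(p_1-x_i)^{\ell(C)}$. The signs of the blocks of $\pi(A)$ multiply to $(-1)^{\rho(A)}$, so at $y=0$ the sum \eqref{eq:M} becomes \eqref{eq:IE}.
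\end{proof}

For a tree $T=K^\ell$ with core $K$ we have $\rho(A)=|A|$, and the theorem reads
\begin{equation}\label{eq:star}
X_T=\sum_{A\subseteq E(K)}\ \prod_{C\in\pi(A)}\ \sum_{j=0}^{|C|-1}(-1)^j\binom{|C|-1}{j}\st_{|C|+\ell(C)-j}\,\st_1^j.
\end{equation}

\begin{remark}
If $T$ is proper, then $\ell(C)\geq1$ for all $C$, so every index $|C|+\ell(C)-j$ is at least $2$. The sign of a term of \eqref{eq:star} is then determined by the exponent of $\st_1$. Hence the expansion is cancellation-free, as was shown in \cite{ADOZ}.
\end{remark}

\section{A product formula for trees}\label{sec:product}

The \defn{profile} of a tree $T=K^\ell$ with core $K$ is the multiset of pairs $(\deg_K v,\ell(v))$, for $v\in V(K)$. In this section we read the profile from \eqref{eq:star}. Let $r$ and $t$ be indeterminates, and set
\[
q_j=\frac{r-t^j}{r-1}\quad(j\in\NN),\qquad\qquad m_v=r^{\deg_K v-1}\,t^{\ell(v)}\quad(v\in V(K)).
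\]

\begin{lemma}\label{lem:product}
For every tree $K$ and every $\ell:V(K)\to\NN$,
\[
\sum_{A\subseteq E(K)}(-1)^{|A|}\prod_{C\in\pi(A)}q_{\ell(C)}=r\prod_{v\in V(K)}\frac{1-m_v}{r-1}.
\]
\end{lemma}
\begin{proof}
We use induction on the number of edges. If $K$ is a single vertex $v$, both sides equal $q_{\ell(v)}$. Otherwise choose an edge $e=uu'$, put $a=m_u$ and $b=m_{u'}$, and let $P$ be the product of $(1-m_v)/(r-1)$ over the other vertices.

The terms with $e\notin A$ add up to the product of the left-hand sides for the two components of $K\setminus e$, in which $u$ and $u'$ have monomials $a/r$ and $b/r$. The terms with $e\in A$ add up to minus the left-hand side for $K/e$, in which the contracted vertex receives the value $\ell(u)+\ell(u')$ and so has monomial $ab/r$. By induction, the total is
\[
\frac{(r-a)(r-b)}{(r-1)^2}\,P-\frac{r-ab}{r-1}\,P=r\,\frac{(1-a)(1-b)}{(r-1)^2}\,P.\qedhere
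\]
\end{proof}

\begin{prop}\label{prop:profile}
The profile of a tree $T$ is determined by $X_T$.
\end{prop}
\begin{proof}
Let $T=K^\ell$, where the core $K$ has $k$ vertices. By Lemma~\ref{lem:basic}(a), there is a $\QQ$-algebra homomorphism $\varphi:\Sym\to\QQ(r,t)[h]$ with $\varphi(\st_{j+1})=hq_j$ for all $j\in\NN$. Note that $\varphi(\st_1)=h$. The image of the factor indexed by $C$ in \eqref{eq:star} has leading term $(-1)^{|C|-1}q_{\ell(C)}h^{|C|}$, which comes from $j=|C|-1$. Thus Lemma~\ref{lem:product} gives
\[
\varphi(X_T)=\frac{r\,h^k}{(r-1)^k}\prod_{v\in V(K)}(1-m_v)+(\text{terms of lower degree in }h).
\]
By \eqref{eq:leaf}, no $m_v$ equals $1$. Hence $\varphi(X_T)$ has degree exactly $k$, and $X_T$ determines both $k$ and $\prod_v(1-m_v)$.

If $k=1$, this gives the only monomial $m_v$. If $k\geq2$, every $m_v$ has non-negative exponents and positive total degree. The non-constant terms of least degree in the product then add up to minus the sum of the $m_v$ of least degree. We divide by the corresponding factors and repeat. This recovers the multiset of all the $m_v$, whose exponents give the profile.
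\end{proof}

\begin{example}
Let $K$ be a path with three vertices, on which $\ell$ takes the values $3,0,1$ in this order. By \eqref{eq:star},
\[
X_T=\st_7-2\,\st_6\st_1+\st_5\st_2+\st_4\st_3+\st_5\st_1^2-\st_4\st_2\st_1,
\]
in agreement with the computation in \cite[Section 3]{GOT}. The coefficient of $h^3$ in $\varphi(X_T)$ is
\[
q_4-q_3q_1=\frac{r}{(r-1)^3}(1-t^3)(1-r)(1-t),
\]
and the three factors correspond to the pairs $(1,3)$, $(2,0)$ and $(1,1)$.
\end{example}

\section{Tree reconstruction from the chromatic symmetric function}\label{sec:rec}

Deleting the leaves of a tree with at least three vertices lowers its diameter by $2$. So a tree has diameter at most $4$ if and only if its core is a star, and diameter $5$ if and only if its core is a $2$-star. Both conditions can be read from the profile.

We will cut a tree of diameter $5$ into two halves, and the next lemma lets us put them back together. The \defn{eccentricity} of a vertex in a tree is its largest distance to a vertex of that tree.

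\begin{lemma}\label{lem:glue}
Let $T_1,T_2$ be disjoint trees, and let $u_i,u_i'$ be vertices of eccentricity $2$ in $T_i$, for $i=1,2$. If $\{\deg u_1,\deg u_2\}=\{\deg u_1',\deg u_2'\}$ as multisets, then adding to $T_1\sqcup T_2$ the edge $u_1u_2$ or the edge $u_1'u_2'$ gives isomorphic trees.
\end{lemma}
\begin{proof}
Each $T_i$ has diameter $2$, $3$ or $4$. Its vertices of eccentricity $2$ are, respectively, its leaves, its two centers, or its unique central vertex. If $\deg u_i=\deg u_i'$ for both $i$, then in every case an automorphism of $T_i$ sends $u_i$ to $u_i'$, and we are done. Otherwise $\deg u_1=\deg u_2'\neq\deg u_2=\deg u_1'$. Then each $T_i$ is a $2$-star with centers $u_i$ and $u_i'$. A $2$-star is determined by the degrees of its centers, so an automorphism of $T_1\sqcup T_2$ exchanging the components sends $u_1$ to $u_2'$ and $u_2$ to $u_1'$.
\end{proof}

\begin{theorem}\label{thm:five}
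Let $T$ be a tree of diameter at most $5$, proper or not. If $T'$ is any simple graph with $X_{T'}=X_T$, then $T'\cong T$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}(c) and Proposition~\ref{prop:profile}, $T'$ is a tree with the same profile as $T$. Let $K$ and $K'$ be the two cores, and write $T=K^\ell$.

Suppose first that $T$ has diameter at most $4$, so that $K$ and $K'$ are stars. The common profile gives a bijection $V(K)\to V(K')$ that preserves degrees and numbers of attached leaves. A degree-preserving bijection between stars is an isomorphism, and hence $T\cong T'$.

Now let $T$ have diameter $5$, so that $K$ and $K'$ are $2$-stars. Let $e=u_1u_2$ join the centers of $K$, and let $T_i$ be the component of $T\setminus e$ containing $u_i$. Define $u_i'$ and $T_i'$ in the same way for $T'$. We split the sum \eqref{eq:IE} according to whether $e\in A$. By Lemma~\ref{lem:IE} applied to $K\setminus e$, the terms with $e\notin A$ add up to $X_{T_1}X_{T_2}$. The sets $A$ containing $e$ correspond to the sets $S$ of leaves of $K$: we have $|A|=|S|+1$, and the blocks of $\pi(A)$ are $\{u_1,u_2\}\cup S$ and singletons. The sum of these terms depends only on $\ell(u_1)+\ell(u_2)$ and on the multiset of values of $\ell$ at the leaves of $K$. It is therefore determined by the profile, and cancelling it from $X_T=X_{T'}$ leaves
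\[
X_{T_1}X_{T_2}=X_{T_1'}X_{T_2'}.
\]
By Lemma~\ref{lem:basic}(b), we may number the centers of $K'$ so that $X_{T_i}=X_{T_i'}$ for $i=1,2$.

Each $u_i$ is adjacent to a leaf of $K$, so by \eqref{eq:leaf} it has eccentricity exactly $2$ in $T_i$. The same holds for $u_i'$ in $T_i'$. In particular $T_i$ has diameter at most $4$, and the first case allows us to identify $T_i'$ with $T_i$. Finally, the degrees of $u_1$ and $u_2$ in $T_1\sqcup T_2$ are the numbers $\deg_Kv+\ell(v)-1$ for the two pairs of the profile with $\deg_Kv\geq2$, and so are the degrees of $u_1'$ and $u_2'$. Lemma~\ref{lem:glue} now gives $T\cong T'$.
\end{proof}

The reconstruction results of \cite{ADOZ} are also stated for weighted stars and $2$-stars, and these versions follow at once. A \defn{weighted tree} is a tree $K$ with a function $\omega:V(K)\to\PP$, regarded as a marked graph with marks $(\omega(v),0)$.

\begin{coro}
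Let $(K,\omega)$ and $(K',\omega')$ be weighted trees, where $K$ is a star or a $2$-star. They are isomorphic as weighted trees if either
\begin{enumerate}
\item[(a)] they have the same $D$-polynomial and neither has a leaf of weight $1$; or
\item[(b)] they have the same $M$-polynomial.
\end{enumerate}
\end{coro}
\begin{proof}
In case (a), the trees $K^{\omega-1}$ and $(K')^{\omega'-1}$ have cores $K$ and $K'$. They are isomorphic by Theorems~\ref{thm:D} and~\ref{thm:five}, and hence so are their weighted cores. In case (b), Equation~\eqref{eq:M} shows that adding $1$ to every weight changes the $M$-polynomial by the substitution $z_{w,d}\mapsto z_{w+d+1,d}$. After this change the two trees satisfy (a).
\end{proof}

\end{document}
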